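# Theta functions from ideal sheaves: a short proof of Toda's flop formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda proved that, under a flop, the Donaldson–Thomas series of two-dimensional sheaves on a Calabi–Yau threefold is multiplied by an explicit product of eta and theta functions. We give a simpler proof, for flops of every length and every divisor class. One identity in the Hall algebra of coherent sheaves shows that the correction factor is multiplicative in the rank and first Chern class. It can therefore be read off from ideal sheaves, together with its fractional exponents.

## 1. Introduction

### The theorem

Let $X$ be a smooth complex projective threefold with $K_X=0$ and $H^1(\mathcal O_X)=0$. Let $f:X\to Y$ be a flopping contraction of one curve $C\cong\mathbb P^1$ to a point $p$ of a projective variety $Y$. Let $f^\dagger:X^\dagger\to Y$ be its flop, with exceptional curve $C^\dagger$. Write $P^\dagger=\phi_*P$ for the strict transform of a divisor class, and define $\phi_*$ on curve classes by $\phi_*P\cdot\phi_*\beta=P\cdot\beta$. Cohomology has rational coefficients.

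Let $l$ be the multiplicity of $f^{-1}(p)$ along $C$. For $1\le j\le l$, the preimage of a general hyperplane section through $p$ contains a unique Cohen–Macaulay curve with cycle $jC$. This curve is an isolated point of the Hilbert scheme of $X$ [BKL]. Let $n_j\ge1$ be the length of the Hilbert scheme there.

Fix an ample divisor $\omega$ on $Y$. For a two-dimensional sheaf $E$ on $X$, write
$$\chi(E(kf^*\omega))=a_2k^2/2+a_1k+a_0 .$$
Since $f$ is small, $a_2$ is a positive integer. The *slope* of $E$ is $a_1/a_2$, and $E$ is *semistable* if it is pure and has no subsheaf of greater slope. Let $\mathrm{DT}(v)$ be the Joyce–Song invariant counting semistable sheaves with Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}_X}=v$. Put
$$\mathrm{DT}_{f^*\omega}(P)=\sum_{\beta,n}\mathrm{DT}(0,P,-\beta,-n)\,q^nt^\beta .$$

**Theorem** (Toda [T1, Theorem 1.1]). *For every divisor class $P$,*
$$\mathrm{DT}_{f^{\dagger*}\omega}(\phi_*P)=\phi_*\mathrm{DT}_{f^*\omega}(P)\cdot\prod_{j=1}^l\Big\{i^{\,jP\cdot C-1}\,\eta(q)^{-1}\,\vartheta_{1,1}\big(q,((-1)^{\phi_*P}t)^{jC^\dagger}\big)\Big\}^{jn_jP\cdot C}.$$

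Here $\eta(q)=q^{1/24}\prod_{k\ge1}(1-q^k)$ and $\vartheta_{1,1}(q,z)=\sum_{k\in\mathbb Z+1/2}q^{k^2/2}(-z)^k$, with $(-1)^a=e^{\pi ia}$. Put
$$d=P\cdot C,\qquad y=t^{C^\dagger},\qquad \theta(z)=\prod_{k\ge1}(1-q^kz)(1-q^{k-1}z^{-1}).$$
Jacobi's triple product says $\eta^{-1}\vartheta_{1,1}(q,z)=iq^{1/12}z^{1/2}\theta(z)$. As $P^\dagger\cdot C^\dagger=-d$, the powers of $i$ cancel, and the theorem reads
$$\mathrm{DT}_{f^{\dagger*}\omega}(P^\dagger)=\phi_*\mathrm{DT}_{f^*\omega}(P)\cdot\prod_{j=1}^l\Big\{q^{1/12}y^{j/2}\,\theta\big((-1)^{jd}y^j\big)\Big\}^{jn_jd}.\tag{1}$$
Negative powers of $\theta$ are expanded in the field $\mathbb K=\mathbb Q((y^{-1}))((q))$, or equivalently moved to the other side.

### Previous work

The conifold case was derived in physics by Nishinaka and Yamaguchi [NiY, Ni]. Toda's is the only proof of the theorem that I know. It has three parts.

1. He tilts the perverse heart a second time, proves boundedness using Van den Bergh's noncommutative algebras, and wall-crosses in a Hall algebra of complexes.
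2. He evaluates the wall-crossing factor. For this he proves a multiple cover formula for one-dimensional sheaves by deformation, and applies his theory of parabolic stable pairs.
3. He finds the factors $q^{1/12}y^{j/2}$ by computing the action of the flop functor on cohomology. This takes a blow-up calculation and a second deformation argument, involving divisors and the Fourier–Mukai kernel.

### What is new

The statement is Toda's. The proof below uses no result of [T1], and it makes two simplifications.

* **Part 1 is replaced by an elementary identity among coherent sheaves** (Lemma 2). It needs no second tilt, stability condition on complexes, moduli stack of complexes or noncommutative algebra.
* **Parts 2 and 3 are replaced by applying the same identity to ideal sheaves** (§5). One product identity then gives both the theta functions and the fractional exponents. We never compute the invariants of one-dimensional semistable sheaves, and never use an explicit kernel for the flop functor.

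The only enumerative input is the ordinary curve-counting series of $C$, which §6 derives from that of the conifold. Both proofs use Bridgeland's equivalence, Joyce–Song theory, Langer's boundedness theorem and the deformations of [BKL]. We use the DT/PT correspondence where Toda uses Joyce–Song pairs and parabolic pairs.

Conjugating by a torsion-free class is the mechanism of [T1], and related identities appear in [T2, Ca]. Viewing torsion-free perverse sheaves as quotient sheaves of $f^*f_*E$ goes back to [B1, §5]; see also [NY]. Passing from rank one to rank zero is in the spirit of Denef and Moore's description of D4-branes by D6 and anti-D6 branes [DM].

## 2. Standard tools

Put $U=X\setminus C=Y\setminus\{p\}=X^\dagger\setminus C^\dagger$. For a sheaf $E$ on any of the three spaces, let $E^0$ be its largest subsheaf vanishing on $U$.

**Flops** ([Ko], [B1, §4], [VdB, §3.1]). The threefold $X^\dagger$ is again Calabi–Yau, $Rf_*\mathcal O_X=\mathcal O_Y$, and $\phi_*C=-C^\dagger$. The analytic germs $(X,C)$ and $(X^\dagger,C^\dagger)$ are isomorphic, so they have the same $l$ and $n_j$. There are torsion pairs $(\mathcal T,\mathcal F)$ in $\operatorname{Coh}X$ and $(\mathcal T^\dagger,\mathcal F^\dagger)$ in $\operatorname{Coh}X^\dagger$:
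$$\begin{aligned}
\mathcal T&=\{E: R^1f_*E=0\},&\mathcal F&=\{E: f_*E=0,\ \operatorname{Hom}(N,E)=0\text{ for all sheaves $N$ with }Rf_*N=0\},\\
\mathcal T^\dagger&=\{E: f^{\dagger*}f^\dagger_*E\to E\text{ is onto}\},&\mathcal F^\dagger&=\{E: f^\dagger_*E=0\}.
\end{aligned}$$
Members of $\mathcal T^\dagger$ have $R^1f^\dagger_*=0$. Let $\operatorname{Per}X$ consist of the complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology. Define $\operatorname{Per}X^\dagger$ likewise. There is a Fourier–Mukai equivalence $\Phi:D^b(X)\to D^b(X^\dagger)$ over $Y$, equal to the identity over $U$, with
$$Rf^\dagger_*\circ\Phi\cong Rf_*,\qquad \Phi(\operatorname{Per}X)=\operatorname{Per}X^\dagger .$$

The induced linear map $\Phi_*$ on Mukai vectors therefore preserves rank and $\chi$, and sends $c_1=P$ to $P^\dagger$. Moreover
$$\Phi_*(0,0,\beta,n)=(0,0,\phi_*\beta,n).\tag{2}$$
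Indeed, (2) holds for points and complete curves in $U$. These span $H^{\ge4}(X)$ in even degrees by hard Lefschetz, since a general intersection of two very ample divisors misses $C$.

**Hall algebras** ([J], [JS, Theorems 3.11 and 5.14, Definition 5.15]). The Hall algebra $\mathcal H$ of $\operatorname{Coh}X$ is graded by Mukai vectors. A class $\mathcal A$ of sheaves that is constructible and bounded in each degree defines a formal sum $\delta_{\mathcal A}\in\prod_v\mathcal H_v$. Let $\mathcal A*\mathcal B$ be the class of sheaves having a subsheaf in $\mathcal A$ with quotient in $\mathcal B$. If $\operatorname{Hom}(\mathcal A,\mathcal B)=0$, that subsheaf is unique, and $\delta_{\mathcal A}\delta_{\mathcal B}=\delta_{\mathcal A*\mathcal B}$.

There is a Lie subalgebra $\mathfrak g\subset\mathcal H$ and a graded Lie homomorphism
$$\Psi:\mathfrak g\to\bigoplus_v\mathbb Q\,x^v,\qquad[x^v,x^w]=(-1)^{\chi(v,w)}\chi(v,w)\,x^{v+w},$$
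given by Euler characteristics weighted by the Behrend function of the stack of sheaves. Degree by degree, $\mathfrak g$ contains:

* $\delta_{\mathcal A}$, if $\mathcal A$ consists of simple sheaves;
* $\log\delta_{\mathcal A}$, if $\mathcal A$ consists of $0$ and the semistable sheaves of one slope for a permissible weak stability condition.

In the second case $-\Psi(\log\delta_{\mathcal A})=\sum\mathrm{DT}(v)x^v$, by definition. Our weak stability condition orders sheaves first by decreasing dimension and then by slope. It uses $f^*\omega$ in dimension two and a fixed ample class otherwise. Lemma 4 gives the finiteness needed for it to be permissible.

**Boundedness** ([La, Theorem 4.4], [HL, §2.3]). On the polarised variety $(Y,\omega)$, slope semistability is open in flat families. The two-dimensional semistable sheaves with fixed $a_2,a_1$ and with $\chi$ bounded below form a bounded family.

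## 3. Two factorisations of one class of sheaves

**Lemma 1.** *A sheaf supported on $C$ lies in $\mathcal F$ if and only if all its nonzero subsheaves have $\chi<0$. A sheaf supported on $C^\dagger$ lies in $\mathcal F^\dagger$ if and only if all its subsheaves have $\chi\le0$. If $F\in\mathcal F$ has $v(F)=(0,0,mC,-n)$, then $m\le ln$.*

*Proof.* Let $F$ be supported on either curve. A nonzero section generates a subsheaf $\mathcal O_D$. It has $H^1(\mathcal O_D)=0$, since the higher direct images of $\mathcal O$ vanish, and so $\chi(\mathcal O_D)>0$. If instead $H^0(F)=0$, every subsheaf has $\chi=-h^1\le0$, with equality exactly when its derived pushforward vanishes. This gives the first two claims, because the image in such an $F$ of a sheaf with $Rf_*=0$ again has $Rf_*=0$.

For the last claim, $\Phi(F[1])\in\operatorname{Per}X^\dagger$ has Mukai vector $(0,0,mC^\dagger,n)$. So $T=H^0\Phi(F[1])$ has multiplicity at least $m$, and $\chi(T)\le n$. But $T$ is a quotient of $f^{\dagger*}f^\dagger_*T$, and $f^\dagger_*T$ has length $\chi(T)$. Hence $T$ has multiplicity at most $ln$. ∎

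Let $\mathcal U$ be one of the following classes of sheaves on $U$.

* **Case 0.** Zero and the two-dimensional semistable sheaves of a fixed slope $\mu$.
* **Case 1.** The sheaves isomorphic to a finite colength subsheaf of $L|_U$, for a fixed line bundle $L$ on $X$.

In Case 0, slopes are computed on any coherent extension to $X$, $X^\dagger$ or $Y$. The choice does not matter, since sheaves vanishing on $U$ have $a_2=a_1=0$. The *size* of a sheaf means $a_2$ in Case 0 and the rank in Case 1.

Define three classes of sheaves on $X$, and in the same way on $X^\dagger$:
$$\mathcal S=\{E: E|_U\in\mathcal U,\ E^0\in\mathcal F\},\qquad\mathcal C=\{E\in\mathcal S:E^0=0\},\qquad\mathcal P=\mathcal S\cap\mathcal T .$$
In Case 0, $\mathcal C$ consists of zero and the semistable sheaves of slope $\mu$, because subsheaves of $E|_U$ extend to subsheaves of $E$. In Case 1, $\mathcal C$ consists of the sheaves $L\otimes I_D$ with $[D]\in\mathbb Z_{\ge0}C$.

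**Lemma 2.** *We have $\mathcal F*\mathcal C=\mathcal S=\mathcal P*\mathcal F$ and $\operatorname{Hom}(\mathcal F,\mathcal C)=\operatorname{Hom}(\mathcal P,\mathcal F)=0$. The same holds on $X^\dagger$.*

*Proof.* The vanishings follow from the definitions. The first factorisation is the sequence $0\to E^0\to E\to E/E^0\to0$.

For the second, take any sheaf $E$ and its sequence $0\to T\to E\to F\to0$ with $T\in\mathcal T$ and $F\in\mathcal F$. Then $T|_U=E|_U$, and $0\to T^0\to E^0\to F$ is exact. Since $\mathcal F$ is closed under subsheaves and extensions, $E\in\mathcal S$ if and only if $T\in\mathcal S$. ∎

**Lemma 3.** $\Phi(\mathcal P)=\mathcal P^\dagger$.

*Proof.* It suffices to show, on either side, that $\mathcal P$ consists of the $E\in\operatorname{Per}$ such that
$$E|_U\in\mathcal U,\qquad\operatorname{Hom}(Q,E)=0\ \text{ for all }Q\in\operatorname{Per}\text{ with }Q|_U=0,$$
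since $\Phi$ preserves these conditions.

If $E\in\mathcal P$, then $\operatorname{Hom}(Q,E)=\operatorname{Hom}(H^0Q,E^0)=0$. Conversely, suppose $E$ satisfies the conditions. Taking $Q=H^{-1}(E)[1]$ shows that $E$ is a sheaf, so $E\in\mathcal T$. Taking $Q$ to be the $\mathcal T$-part of $E^0$ shows that $E^0\in\mathcal F$. ∎

**Lemma 4.** *The following hold on both $X$ and $X^\dagger$.*

*(a) For each $N$, the members of $\mathcal P$ with size at most $N$ and $\chi\ge-N$ form a bounded constructible family.*

*(b) A Mukai vector is a sum of vectors of nonzero members of $\mathcal P\cup\mathcal F$ in only finitely many ways.*

*(c) The classes $\mathcal F$, $\mathcal S$ and $\mathcal C$ are bounded and constructible in each degree.*

*Proof.* (a) By Lemma 3 it suffices to treat $\mathcal P^\dagger$. For $E\in\mathcal T^\dagger$ put $G=f^\dagger_*E$. Then $\chi(G)=\chi(E)$ and $G^0=f^\dagger_*(E^0)$. So $E\in\mathcal P^\dagger$ if and only if $G^0=0$ and $G|_U\in\mathcal U$. In Case 0 this says that $G$ is zero or semistable of slope $\mu$ on $Y$. In Case 1 it says that $G$ is a finite colength subsheaf of $f_*L$. Under our numerical bounds, these $G$ form a bounded family in both cases.

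Now consider $0\to K\to f^{\dagger*}G\to E\to0$. The sheaf $K$ lies in $(f^{\dagger*}G)^0$, so its multiplicity along $C^\dagger$ is bounded. Also $\chi(K)=\chi(f^{\dagger*}G)-\chi(G)$ is bounded. Thus the sheaves $E$ are quotients of a bounded family and have finitely many Hilbert polynomials, so they are bounded. The conditions defining them are constructible, because $f^\dagger_*$ commutes with base change on the open locus where $R^1f^\dagger_*=0$.

(b) Nonzero members of $\mathcal P$ have positive size, as $\mathcal T\cap\mathcal F=0$. This bounds the number and the sizes of the summands from $\mathcal P$. Their Euler characteristics are bounded above by (a). They are then also bounded below, since $\chi\le0$ on $\mathcal F$. By (a), these summands have finitely many possibilities. What remains is to split a fixed pair $(m,n)$ into integer pairs with $m_i>0$ and $n_i\ge0$, which can be done in finitely many ways.

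(c) By Lemma 1, $\mathcal F$ is defined by the sign of the Harder–Narasimhan slopes, and each degree has finitely many Harder–Narasimhan types. This proves the claim for $\mathcal F$. It follows for $\mathcal S=\mathcal P*\mathcal F$ from (a), (b) and Chevalley's theorem. In degrees of positive size, $\mathcal C$ is the locus of pure sheaves in $\mathcal S$, which is open. ∎

Let $\Gamma$ be the monoid generated by the Mukai vectors of $\mathcal P\cup\mathcal F$. By Lemma 4, $\prod_{v\in\Gamma}\mathcal H_v$ is an algebra in which elements with constant term $1$ have inverses and logarithms. In this algebra Lemma 2 reads
$$\delta_{\mathcal P}=\delta_{\mathcal F}\,\delta_{\mathcal C}\,\delta_{\mathcal F}^{-1}.\tag{3}$$

## 4. The correction factor is multiplicative

For $\mathcal A=\mathcal C$ or $\mathcal P$, put $\epsilon_{\mathcal A}=\log\delta_{\mathcal A}$ in Case 0 and $\epsilon_{\mathcal A}=\delta_{\mathcal A}$ in Case 1. Let $r\in\{0,1\}$ be the rank. Let $Z$ be the part of $-\Psi(\epsilon_{\mathcal C})$ with first Chern class $P$. Define $Z^\dagger$ likewise, using $\mathcal C^\dagger$ and $P^\dagger$.

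We multiply symbols by the rule $x^vx^w=x^{v+w}$ and write $q^nt^\beta=x^{(0,0,-\beta,-n)}$. On $X$ we put $y=t^{-C}$, so that $\Phi_*$ fixes $q$ and $y$ by (2). A *$\mathbb K$-series* is a formal sum of monomials $x^v$ whose part in each coset $q^{\mathbb Z}y^{\mathbb Z}x^v$ lies in $\mathbb Kx^v$.

Call an element of $\mathbb K$ *monic* if its leading term is $1$, taking first the lowest power of $q$ and then the highest power of $y$. Each nonzero element is uniquely the product of a scalar, a monomial and a monic element. The monic elements form a torsion-free group.

**Proposition 5.** *There are monic $A,B\in\mathbb K$, depending only on the flop, with the following property. In both cases $Z$ and $Z^\dagger$ are $\mathbb K$-series, and*
$$Z^\dagger=(A^rB^d)\big((-1)^rq,\,(-1)^dy\big)\cdot\Phi_*Z,\qquad d=P\cdot C .$$

*Proof.* By Lemma 1 and the Harder–Narasimhan filtration, $\delta_{\mathcal F}$ is an ordered product, over the allowed slopes, of the classes of semistable sheaves on $C$. The logarithm of each factor lies in the completion of $\mathfrak g$. So does $\log\delta_{\mathcal F}$, by the Baker–Campbell–Hausdorff formula. Write
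$$\Psi(\log\delta_{\mathcal F})=\sum c_{n,m}q^ny^m,\qquad\Psi(\log\delta_{\mathcal F^\dagger})=\sum c^\dagger_{n,m}q^ny^m .$$
By Lemma 1, these series lie in $q\,\mathbb Q[y][[q]]$ and $y^{-1}\mathbb Q[[y^{-1},q]]$ respectively.

Let $x^\gamma=q^ny^m$, and let $v$ have rank $r$ and first Chern class $P$ or $P^\dagger$. On either threefold, Riemann–Roch gives $\chi(\gamma,v)=nr+md$. So on such monomials $x^v$, the bracket with $\Psi(\log\delta_{\mathcal F})$ is multiplication by
$$u=\sum(-1)^{nr+md}(nr+md)\,c_{n,m}q^ny^m .$$
By (3), $\epsilon_{\mathcal P}=\exp(\operatorname{ad}\log\delta_{\mathcal F})(\epsilon_{\mathcal C})$. Hence $\epsilon_{\mathcal P}$ lies in the completion of $\mathfrak g$, and the part of $-\Psi(\epsilon_{\mathcal P})$ with first Chern class $P$ is $e^uZ$. This is a $\mathbb K$-series by Lemma 4(a), and therefore so is $Z$. On $X^\dagger$ we likewise obtain $e^{u^\dagger}Z^\dagger$.

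The sheaves whose transform under $\Phi$ is again a sheaf form an open, extension-closed substack. The functor $\Phi$ identifies it with the corresponding substack on $X^\dagger$. This identification preserves short exact sequences and Behrend functions, and by Lemma 3 it takes $\mathcal P$ to $\mathcal P^\dagger$. Therefore $\Phi_*\Psi(\epsilon_{\mathcal P})=\Psi(\epsilon_{\mathcal P^\dagger})$, that is, $Z^\dagger=e^{u-u^\dagger}\Phi_*Z$. This is the claim, with
$$A=\exp\sum n\,(c_{n,m}-c^\dagger_{n,m})q^ny^m,\qquad B=\exp\sum m\,(c_{n,m}-c^\dagger_{n,m})q^ny^m .\qquad∎$$

## 5. Proof of the theorem

It remains to find $B$ and $\Phi_*(0,P,0,0)$. Case 1 determines both.

Let $I_{n,m}$ be the Behrend-weighted Euler characteristic of the Hilbert scheme of subschemes $D\subset X$ with $[D]=mC$ and $\chi(\mathcal O_D)=n$. Put $M(q)=\prod_{k\ge1}(1-q^k)^{-k}$. The following formula is proved in §6, independently of §§3–4.

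**Proposition 6.**
$$I(q,z):=\sum_{n,m} I_{n,m}q^nz^m=M(-q)^{\chi_{\rm top}(X)}\prod_{j=1}^l\prod_{k\ge1}\big(1-(-q)^kz^j\big)^{kn_j}.$$

The series for $X^\dagger$ is the same, since $X^\dagger$ has the same $n_j$ and the same Euler number.

**A product identity.** Put $\Pi(z)=\prod_{k\ge1}(1-q^kz)^k$. For every integer $a\ge0$,
$$\frac{\Pi(q^{-a}z)}{\Pi(q^az^{-1})}=(-z)^{\binom{a+1}2}\,q^{-\binom{a+1}3}\;\frac{\Pi(z)}{\Pi(z^{-1})}\;\theta(z)^a.\tag{4}$$
Indeed, the left side is $\prod_{n>-a}(1-q^nz)^{a+n}\prod_{n\ge a}(1-q^nz^{-1})^{a-n}$. For $0\le n<a$, substitute $1-q^{-n}z=-q^{-n}z\,(1-q^nz^{-1})$. This gives
$$\prod_{0\le n<a}(-q^{-n}z)^{a-n}\cdot\prod_{n\ge1}(1-q^nz)^{a+n}\prod_{n\ge0}(1-q^nz^{-1})^{a-n},$$
which is the right side.

**Rank one.** Let $L$ be a line bundle whose degree $b=L\cdot C$ is even and nonnegative. Let $L^\dagger$ be its strict transform. Since $H^1(\mathcal O_X)=0$, the sheaves $L\otimes I_D$ form an open substack $\mathrm{Hilb}\times B\mathbb G_m$ of the stack of sheaves. Its Behrend function is minus that of $\mathrm{Hilb}$. Also $v(L\otimes I_D)=v(L)-(0,0,mC,n+mb)$. So in Case 1,
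$$Z=x^{v(L)}I(q,q^by^{-1}),\qquad Z^\dagger=x^{v(L^\dagger)}I(q,q^{-b}y).$$
Insert these into Proposition 5. Both are nonzero, so $x^{\Phi_*v(L)-v(L^\dagger)}$ is a monomial of $\mathbb K$. Cancel the powers of $M$ and replace $q$ by $-q$. This gives
$$\pm\,x^{\Phi_*v(L)-v(L^\dagger)}\,AB^b=\prod_j\left(\frac{\Pi(q^{-jb}y^j)}{\Pi(q^{jb}y^{-j})}\right)^{n_j}.$$
Apply (4) with $z=y^j$ and $a=jb$. Comparing the monic parts, for $b=0$ and for one $b>0$, gives
$$B=\prod_j\theta(y^j)^{jn_j}.\tag{5}$$
Comparing the monomials gives
$$\Phi_*v(L)-v(L^\dagger)=\sum_jn_j\Big(0,\ 0,\ -j\tbinom{jb+1}2C^\dagger,\ \tbinom{jb+1}3\Big).\tag{6}$$

We may assume that $P$ is integral, since otherwise both sides of (1) vanish. Take $L=\mathcal O(kP)$ in (6), so that $b=kd$. Both sides are polynomials in $k$, and they agree for all even $k$ with $kd\ge0$. The coefficient of $k$ in $v(L)$ is $w=(0,P,0,c_2(X)P/24)$. Defining $w^\dagger$ similarly, we get
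$$\Phi_*w-w^\dagger=-\sum_j jn_jd\,\big(0,\ 0,\ \tfrac j2C^\dagger,\ \tfrac16\big).$$
The linear map $v\mapsto v-(0,0,0,\chi(v)/2)$ commutes with $\Phi_*$. It sends $w$ to $(0,P,0,0)$, because $\chi(w)=c_2(X)P/12$, and it changes the $\frac16$ above to $\frac1{12}$. Hence
$$\Phi_*x^{(0,P,0,0)}=x^{(0,P^\dagger,0,0)}\prod_j\big(q^{1/12}y^{j/2}\big)^{jn_jd}.\tag{7}$$

**Rank zero.** In Case 0, $Z$ is $x^{(0,P,0,0)}$ times the slope $\mu$ part of $\mathrm{DT}_{f^*\omega}(P)$. Proposition 5 gives $Z^\dagger=B(q,(-1)^dy)^d\,\Phi_*Z$. Substituting (2), (5) and (7) yields the slope $\mu$ part of (1). Summing over $\mu$ proves the theorem. ∎

## 6. Proof of Proposition 6

We deform $C$ into $n_j$ disjoint $(-1,-1)$-curves of class $jC$, for $1\le j\le l$, and multiply their contributions. This is how [BKL] computes the Gromov–Witten series of $C$. Their deformation is only local, so we first make it projective, in order to apply the usual deformation invariance theorem.

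We use the following facts about Pandharipande–Thomas stable pairs.

* On $X$, the series $I(q,z)$ is $M(-q)^{\chi_{\rm top}(X)}$ times the series of stable pair invariants in the classes $mC$ ([B2, Theorem 1.1], [BF]).
* In a smooth projective family of threefolds over a smooth curve, the virtual classes of the spaces of stable pairs are the restrictions of a single class on the relative moduli space ([PT, §2], [HT, §4]).
* For a symmetric obstruction theory on a projective scheme, the virtual degree is the Behrend-weighted Euler characteristic [Be]. The latter is multiplicative on products.
* A $(-1,-1)$-curve has the same formal neighbourhood as the zero section of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$. Its weighted series of stable pairs is $\prod_{k\ge1}(1-(-q)^kz)^k$ [NN, §3].

The germ of $X$ along $C$ is pulled back along an arc $g$ from an algebraic family over $\mathbb A^s$ of partially resolved deformations of a Du Val surface [KM]. Let $h:W\to V$ be the contraction of the total space of that family, multiplied by $\mathbb A^1$. Thus $V\subset\mathbb A^{s+4}$ is a hypersurface through the origin $o$, the map $h$ is small and projective, and $h^{-1}(o)=C$ as a set.

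Let $\sigma:(V,o)\to(\mathbb C^s,0)$ be the projection to $\mathbb A^s$ minus $g$ of the last coordinate. The results of [BKL, §2] say the following.

1. The germ of $X$ along $C$ is $\{\sigma\circ h=0\}$.
2. The curves contracted by $h$ lie over $s$-dimensional subvarieties $\Sigma_1,\dots,\Sigma_l$ of $V$. The fibre over a general point of $\Sigma_j$ is a smooth rational curve of class $jC$, with normal bundle $\mathcal O^{\oplus s}\oplus\mathcal O(-1)^{\oplus2}$.
3. The germ $\sigma|_{\Sigma_j}$ is finite of degree $n_j$.

By 1, $W$ is smooth over a Zariski neighbourhood of $o$. Its canonical bundle is trivial there, since $h$ is small and $V$ is a hypersurface. Choose a smooth projective model $\overline W\to\overline V\subset\mathbb P^{s+4}$ that agrees with $W$ over this neighbourhood. Fix the class $(mC,n)$ of the pairs to be counted, and a large integer $N$.

**A projective family.** Let $\sigma'$ be the Taylor polynomial of $\sigma$ of degree $N-1$ plus a general $s$-tuple of homogeneous forms of degree $N$ on $\mathbb A^{s+4}$. For $c\in\mathbb C^s$, let $X_c\subset\overline W$ be cut out by the homogenised equations $\sigma'=c$.

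The linear system of added forms has base locus $\{o\}$. So $X_0$ is smooth away from $C$, by Bertini's theorem. It is smooth along $C$ because it agrees there with $X$ to first order. Thus the $X_c$ form a smooth projective family of threefolds for small $c$.

**The special fibre has the same pairs on $C$ as $X$.** Let $\mathfrak m$ be the ideal generated by the maximal ideal of $o$, so that $X_0$ and $X$ agree modulo $\mathfrak m^N$. Choose $k\ge m$ such that $\mathfrak m^k$ kills the universal sheaf of the pairs of class $(mC,n)$ on $X$. We may assume $N\ge2k$.

A pair of this class on $X_0$ with support $C$ is killed by $\mathfrak m^m$, by purity. We claim that each of its deformations over an Artin local ring is killed by $\mathfrak m^k$. By induction on the length of the ring, the deformed sheaf is an extension of two sheaves killed by $\mathfrak m^k$. It is therefore killed by $\mathfrak m^N$, so it is a family on $X$, and the claim follows. Hence the two moduli schemes of pairs supported on $C$ are isomorphic.

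**The general fibre.** For large $N$, the tuples $\sigma$ and $\sigma'$ generate the same ideal of $\mathcal O_{\Sigma_j,o}$, by 3 and Nakayama's lemma. So $\sigma'|_{\Sigma_j}$ also has degree $n_j$ at $o$.

For small general $c$, the equation $\sigma'=c$ thus has exactly $n_j$ solutions on $\Sigma_j$ near $o$. They are general points of $\Sigma_j$, at which $\sigma'|_{\Sigma_j}$ is étale. The curve over such a point has normal bundle in $X_c$ equal to the kernel of
$$d\sigma':\mathcal O^{\oplus s}\oplus\mathcal O(-1)^{\oplus2}\to\mathcal O^{\oplus s}.$$
This map is invertible on the first summand, so the curve is a $(-1,-1)$-curve.

**Conclusion.** Let $c$ move in a small disc on a general line through $0$. Consider the pairs supported over a small ball around $o$. Their supports are contracted by $h$ and stay away from the boundary of the ball. They therefore form an open and closed part of the relative moduli space, and its virtual degree is independent of $c$.

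By adjunction, $K_{X_c}$ is trivial on a Zariski neighbourhood of these supports. The complex $R\mathcal Hom(I^\bullet,I^\bullet)_0$ governing a pair $I^\bullet$ vanishes off its support, so Serre duality makes the obstruction theory symmetric. The virtual degrees are thus weighted Euler characteristics.

At $c=0$ we obtain the stable pair invariant of $X$. For general $c$, a pair amounts to a pair on each of the disjoint $(-1,-1)$-curves. We then obtain the coefficient of $q^nz^m$ in $\prod_j\prod_k(1-(-q)^kz^j)^{kn_j}$. ∎
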